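\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\LARGE Unbounded Hofer--Zehnder capacity in\\[4pt] uniruled manifolds of fixed volume}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Hofer--Zehnder capacity of the product of any closed symplectic manifold with a surface of fixed area tends to infinity with the genus. For ruled surfaces this gives finite but unbounded capacities with integral symplectic class and volume one. We also show that products of surfaces of fixed areas and large genus contain spheres of contact type all of whose closed characteristics have arbitrarily large action. Both facts follow from an embedding theorem in which volume is the only obstruction.
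\end{abstract}

Weinstein's conjecture [We] asks for a closed characteristic on every closed hypersurface of contact type. It was proved in $\R^{2n}$ by Viterbo [V] and for three-dimensional hypersurfaces by Taubes [T]. Hofer and Viterbo [HV], and then Liu and Tian [LiuT], derived it from the presence of holomorphic curves, and Lu [Lu1] obtained it in this way for uniruled manifolds. Holomorphic curves also bound the periods of the orbits which they detect. In this note we ask whether such bounds could be read off from the size of the manifold alone, and we show that they cannot.

Call a function $H$ on a closed symplectic manifold $(V,\omega)$ {\it slow} if all its nonconstant periodic orbits, contractible or not, have period greater than $1$. The {\it Hofer--Zehnder capacity} $c_{HZ}(V)$ is the supremum of $\max H-\min H$ over the slow functions which attain each of these two values on a nonempty open set ([HZ]). Let $s(V)$ be the supremum, over all smooth star-shaped domains $W$ symplectically embedded in $V$, of the least action of a closed characteristic on the contact type sphere $\partial W$. Then $s(V)\le c_{HZ}(V)$. The general upper bound is the following.

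\head{Theorem 1}([LiuT][Lu2]) {\it Let $(V,\omega)$ be closed and connected, of dimension at least four, and suppose that a Gromov--Witten invariant
$$\Psi_{A,g,l+2}(C;\alpha_0,\alpha_\infty,\beta_1,\dots,\beta_l)$$
is nonzero. Let $P\subset int(Q)$ be compact domains with connected smooth boundaries, such that $\alpha_0$ is represented in $int(P)$ and $\alpha_\infty$ in $V-Q$. If a slow function $H$ vanishes on $P$, equals $\max H$ outside $Q$ and has no other critical values, then $\max H\le\omega(A)$.}

\medskip
This method gives a finite capacity for all closed symplectic four-manifolds with $b^+=1$ ([U]). It also shows that $c_{HZ}$ is additive on products of projective spaces ([Lu2]). In the opposite direction, Zehnder [Z] and Usher [U] found closed manifolds of infinite capacity, but their examples depend on the irrationality of $[\omega]$. For rational or exact forms the general finiteness problem is much harder; see Bimmermann's contribution to [A].

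Write $\Sigma_g(a)$ for a closed surface of genus $g$ and area $a$, and normalize $\CP^m$ so that lines have area $1$. Volumes are computed with $\omega^n/n!$. The main theorem of this note is the following.

\head{Theorem 2}{\it Fix positive numbers $a,a_1,\dots,a_n$, where $n\ge2$, and let $m\ge1$.
\begin{description}
\item[(i)] For every closed connected symplectic manifold $Y$ of positive dimension,
$$\lim_{g\to\infty}c_{HZ}(\Sigma_g(a)\times Y)=\infty.$$
For $Y=\CP^m$ the capacity is at least $\kappa g^{1/18}$, where $\kappa=\kappa(a,m)>0$.
\item[(ii)] $s(\Sigma_g(a)\times\CP^m)\le1$ for all $g$, and this number tends to $1$ as $g\to\infty$.
\item[(iii)] $s(\Sigma_{g_1}(a_1)\times\dots\times\Sigma_{g_n}(a_n))\to\infty$ as $\min g_i\to\infty$.
\end{description}}

In each family the volume is constant and may be as small as we please. By (ii), the bound coming from the rational curves of a uniruled manifold can be asymptotically sharp at arbitrarily small volume. By (iii), no bound in terms of volume takes its place when there are no rational curves. Since the capacity of a closed surface is its area ([Si]), part (i) and the finiteness result for $b^+=1$ give

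\head{Corollary 3}{\it The ruled surfaces $\Sigma_g(1)\times\CP^1$ have integral symplectic class and volume $1$, they are ruled by spheres of area $1$, and both factors have capacity $1$. Their Hofer--Zehnder capacities are finite and tend to infinity. In particular, $c_{HZ}(V_1\times V_2)$ is not bounded by any function of the capacities and volumes of the factors, even for uniruled projective surfaces.}

\medskip
We call a set $Z\subset\C\times Y$ {\it radial} if $(w,u)\in Z$ implies $(tw,u)\in Z$ for $0\le t\le1$. No symmetry or convexity is required. Theorem 2 rests on the next statement.

\head{Theorem 4}{\it Let $(Y,\sigma)$ be a connected symplectic manifold of positive dimension without boundary, compact or not. Let $Z\subset\C\times Y$ be a compact radial set with $\vol(Z)<a\,\vol(Y)$. Then there is $g_0$ such that a neighborhood of $Z$ embeds symplectically into $int(S)\times Y$ for every compact connected surface $S$ of area $a$ and genus at least $g_0$, with or without boundary.}

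\head{Corollary 5}{\it A compact radial set $Z\subset\C\times\C^{n-1}$ with $\vol(Z)<a_1\cdots a_n$, where $n\ge2$, embeds symplectically into $\Sigma_{g_1}(a_1)\times\dots\times\Sigma_{g_n}(a_n)$ as soon as all the $g_i$ are large enough.}

\medskip
Two earlier ideas enter the proofs. The first is that a handle of the base lets a Hamiltonian fibration absorb a commutator. It appears in Entov's work [En], which builds on Polterovich's study of the curvature of such fibrations [P]. Handles were used for embeddings by Guth [G], and commutators by Edtmair [Ed]. The closest precedent of Theorem 4 is the surface packing lemma of [O], where one handle turns a volume inequality into a ball packing for a concave toric profile. Here we use many handles to treat an arbitrary profile over an arbitrary fiber. The second idea is to lengthen closed orbits by confining them to cyclically permuted sectors. It is due to Abbondandolo, Bramham, Hryniewicz and Salom\~ao [ABHS]. They and Sa\u{g}lam [Sa] proved the existence of star-shaped domains with large least action and small volume. We need radial examples, and we construct them below.

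Our conventions are $i_{X_H}\omega=-dH$ and $\{F,G\}=dG(X_F)$. On $\C$ we use $I=\pi|w|^2$ and $\theta=\arg(w)/2\pi\in S^1=\R/\Z$. Thus the symplectic form is $dI\wedge d\theta$, and $\dot\theta=\partial H/\partial I$. Norms of functions refer to a fixed Riemannian metric.

\head{Lemma 6}{\it Let $Y$ be as in Theorem 4 and let $K\subset Y$ be compact. There are $G_1,\dots,G_L\in C_c^\infty(Y)$ and $C>0$ such that every smooth function $f$ with support in $K$ and integral zero can be written as
$$f=\sum_{i=1}^L\{F_i,G_i\},\qquad F_i\in C_c^\infty(Y),\qquad \|F_i\|_{C^2}\le C\|f\|_{C^2}.$$}

\noindent{\bf Proof}\quad Apart from the estimate, this is in [ALD]. The usual proof that a compactly supported top form of integral zero is exact uses a partition of unity and iterated integration in coordinate cubes (see [M]). It gives a vector field $\xi$ with $\mathrm{div}\,\xi=f$ and $\|\xi\|_{C^2}\le C\|f\|_{C^2}$, supported in a compact set $K'$ which depends only on $K$. Choose the $G_i$ so that the fields $X_{G_i}$ span $TY$ near $K'$. A fixed right inverse of the resulting bundle map $\R^L\to TY$ gives $\xi=-\sum F_iX_{G_i}$ with the required bound. Hamiltonian fields are divergence free, so
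$$f=-\sum dF_i(X_{G_i})=\sum\{F_i,G_i\}.\eqno\Box$$

\head{Proof of Theorem 4}Let $\dim Y=2m$. For $(\theta,u)\in S^1\times Y$ take the largest $I$ with $(I,\theta,u)\in Z$, or $0$ if there is none. This defines an upper semicontinuous function with compact support, whose integral is $\vol(Z)$ because $Z$ is radial. Hence there is a smooth compactly supported $h\ge0$ with $Z\subset\{I\le h\}$ and $\iint h<a\,\vol(Y)$. Choose $\chi\in C_c^\infty(Y)$ with $\chi\ge0$, $\int\chi=1$ and $(\max\chi)\iint h<a$. Put
$$\bar h(\theta)=\int_Yh(\theta,\cdot),\qquad f=h-\bar h\chi,\qquad c(\theta)=(\max\chi)\,\bar h(\theta)+2\epsilon,$$
where $\epsilon>0$ is so small that $\delta:=a-\int c\,d\theta>0$. Each $f(\theta,\cdot)$ has integral zero, and $c+f\ge h+2\epsilon$. So $Z$ lies in the interior of
$$U=\{I\le c(\theta)+f(\theta,u)\},$$
and $c+t^2f\ge2\epsilon$ for $0\le t\le1$. Set $M=\max(1,\|f\|_{C^2})$. Apply Lemma 6 to a compact set containing the supports of all the $f(\theta,\cdot)$. In this proof $C$ denotes constants depending only on the data in that lemma. We shall embed $U$ by deforming the product form on a surface times $Y$.

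Let $\Sigma$ be a surface with an area form $\tau$, and let $A$ be a $1$-form on $\Sigma$ with values in $C^\infty(Y)$. Locally $A=A_xdx+A_ydy$. Regard $A$ as a form on $\Sigma\times Y$. From the identity $m\,dF\wedge dG\wedge\sigma^{m-1}=\{F,G\}\sigma^m$ we get
$$(\sigma+\tau+dA)^{m+1}=(m+1)\,\sigma^m\wedge(\tau+K(A)),\leqno(1)$$
where $K(A)=d_\Sigma A-\{A_x,A_y\}\,dx\wedge dy$. If $A=\sum\Phi_k\eta_k$ with $\Phi_k\in C^\infty(Y)$ and $\eta_k\in\Omega^1(\Sigma)$, then
$$K(A)=\sum_k\Phi_k\,d\eta_k-\sum_{k<l}\{\Phi_k,\Phi_l\}\,\eta_k\wedge\eta_l.\leqno(2)$$

We first prepare a model piece. Let $T$ be the square $[0,1]^2$, oriented by $dx\wedge dy$, with $L$ handles attached in the interior of the part $x>1/2$. Choose closed $1$-forms $\alpha_i,\beta_i$ supported near the $i$-th handle, with $\int_T\alpha_i\wedge\beta_i=1$ and with disjoint supports for different $i$. Fix $\rho_0\in C_c^\infty(0,1)$ of integral $1$. There are $1$-forms $\gamma_i^0$ on $T$ which equal $\rho_0(y)dy$ for $x\le1/3$, vanish near the three sides other than $x=0$, and satisfy
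$$d\gamma_i^0=-\alpha_i\wedge\beta_i.$$
Indeed, cutting off $\rho_0dy$ between $x=1/3$ and $x=1/2$ gives a form whose differential has integral $-1$. It can therefore be corrected by a form supported in the interior of the part $x>1/3$.

Now let $N\ge M$ be an integer. Take $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and $\int_0^1|\rho-1|\le1/N$. Let $\mu(x)$ equal $1$ near $0$ and vanish for $x\ge1/3$, and put
$$\gamma_i=\gamma_i^0+d\Big(\mu(x)\int_0^y(\rho-\rho_0)\Big).$$
Then $\gamma_i=\rho(y)dy$ near $x=0$, and still $d\gamma_i=-\alpha_i\wedge\beta_i$. For $x\le1/3$ all the $\gamma_i$ coincide and the $\alpha_i,\beta_i$ vanish. Hence the wedge product of any two of the forms $\alpha_i,\beta_i,\gamma_i$ is independent of $N$.

Take the disc $r\le4$ with polar coordinates $(r,\theta)$. For $j=0,\dots,N-1$ replace the rectangle $[2,3]\times[j/N,(j+1)/N]$ by a copy $T_j$ of $T$, using $x=r-2$ and $y=N\theta-j$. The result is a surface $\Sigma$ of genus $LN$ with one boundary circle. By Lemma 6 we can write $f_j:=f(j/N,\cdot)=\sum_i\{F_{ji},G_i\}$. Set
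$$b_{ji}=\frac1N\{F_{ji},G_i\},\qquad P_i=\sqrt{M/N}\;G_i,\qquad Q_{ji}=\frac{F_{ji}}{\sqrt{MN}}.$$
Then $\sum_ib_{ji}=f_j/N$ and $\{P_i,Q_{ji}\}=-b_{ji}$. Moreover
$$\|b_{ji}\|_{C^1}\le CM/N,\qquad \|P_i\|_{C^1}+\|Q_{ji}\|_{C^1}\le C\sqrt{M/N}.\leqno(3)$$
Put $\widehat f(\theta,u)=\rho(N\theta-j)f_j(u)$ for $j\le N\theta\le j+1$. Let $\nu:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. For $0\le t\le1$ define
$$A_t=\begin{cases}
t^2\nu(r)f\,d\theta& \text{for } r\le1,\\[2pt]
t^2\big(f+\nu(r-1)(\widehat f-f)\big)d\theta&\text{for } 1\le r\le2,\\[2pt]
t^2\sum_ib_{ji}\gamma_i+t\sum_i(P_i\alpha_i+Q_{ji}\beta_i)&\text{on }T_j,\\[2pt]
0&\text{for } r\ge3.
\end{cases}$$
The formulas agree near the seams. So $A_t$ is a smooth family of forms supported in a fixed compact subset of $int(\Sigma)\times Y$, and $A_0=0$.

Let $|K|$ be the continuous density $\sup_{t,u}|K(A_t)|$ on $\Sigma$. On the annulus $1\le r\le2$ we have $K(A_t)=t^2\nu'(r-1)(\widehat f-f)\,dr\wedge d\theta$. The integral of $|K|$ over it is therefore at most
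$$\int_0^1\sup_u|\widehat f-f|\,d\theta\le2M/N.$$
On $T_j$ we use (2). There is no term of order $t$, since $\alpha_i$ and $\beta_i$ are closed. The term of order $t^2$ is
$$-t^2\sum_i\big(b_{ji}+\{P_i,Q_{ji}\}\big)\,\alpha_i\wedge\beta_i=0.$$
Every remaining term is a $2$-form independent of $N$, multiplied by $t^3$ or $t^4$ and by a bracket of some $b_{ji}$ with one of $P_k,Q_{jk},b_{jk}$. By (3), $\int_{T_j}|K|\le C(M/N)^{3/2}$. Writing $D=\{r\le1\}$ and summing over $j$, we obtain
$$\int_{\Sigma-D}|K|\le C_0M^{3/2}N^{-1/2}\leqno(4)$$
for a constant $C_0$ of the same kind as $C$. Choose $N$ so that the right side of (4) is less than $\delta$.

On $D\times Y$ consider
$$I_t=\epsilon r^2+\nu(r)(c+t^2f-\epsilon).$$
Its derivative in $r$ is positive for $r>0$, and $I_t=\epsilon r^2$ near $r=0$. Thus $(r,\theta,u)\mapsto(I_t,\theta,u)$ is a diffeomorphism from $D\times Y$ onto $\{I\le c+t^2f\}$. On $D$ let $\tau=d(I_0d\theta)$, an area form of total area $a-\delta$. Since $|K|$ vanishes near $\partial D$, by (4) we can extend $\tau$ to an area form on $\Sigma$ of total area less than $a$, with $\tau>|K|$ outside $D$.

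The forms $\Omega_t=\sigma+\tau+dA_t$ are symplectic outside $D\times Y$ by (1). On $D\times Y$ they equal $\sigma+dI_t\wedge d\theta$, so they are symplectic there too, and $(D\times Y,\Omega_1)$ is symplectomorphic to $U$. The derivative $\dot\Omega_t$ has the compactly supported primitive $\dot A_t$. Moser's argument [M] therefore identifies $\Omega_1$ with the product form $\Omega_0$. Hence $U$ embeds into $(\Sigma,\tau)\times(Y,\sigma)$. Finally $(\Sigma,\tau)$ embeds, preserving area, into the interior of any compact connected surface of area $a$ and genus at least $g_0=LN$.\hfill$\Box$

\medskip
The proof gives a bound for the genus. Suppose that $Y$ is closed and $Z=\{I\le h\}$, where $h$ is smooth and positive with mean value at most $a/2$. We may then take $\chi$ constant and $\epsilon=a/8$, so that $\delta\ge a/4$. By (4) we can choose
$$g_0\le C(Y,a)\,(1+\|h\|_{C^2})^3.\leqno(5)$$

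\head{Proof of Corollary 5}Let $D(R)$ be the closed disc of area $R$. Choose $R\ge\max a_i$ with $Z\subset\C\times int(D(R))^{n-1}$, and choose $0<\lambda<1$ with $\vol(Z)<\lambda^{n-1}a_1\cdots a_n$. Put $e_1=a_1$ and $e_{k+1}=\lambda e_ka_{k+1}/R$. Then $e_{k+1}\le\lambda a_{k+1}$ and $\vol(Z)<e_nR^{n-1}$.

We choose surfaces $S_k$ of area $e_k$ by descending induction. For $k\ge2$ they have one boundary circle. By Theorem 4, $Z$ embeds into $D(R)^{n-1}\times S_n$ if $S_n$ has large genus. Given $S_{k+1}$, enlarge it to an open surface $Y_{k+1}$ of the same topological type, with area strictly between $\lambda a_{k+1}$ and $a_{k+1}$. The radial set $D(R)\times S_{k+1}$ has volume less than $e_k\vol(Y_{k+1})$. By Theorem 4 it embeds into $S_k\times Y_{k+1}$ if $S_k$ has large genus. At the last step we take $S_1=\Sigma_{g_1}(a_1)$. Composing these embeddings puts $Z$ into $\Sigma_{g_1}(a_1)\times Y_2\times\dots\times Y_n$. Each $Y_k$ embeds into $\Sigma_{g_k}(a_k)$ for large $g_k$.\hfill$\Box$

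\head{Proof of Theorem 2}(i) Fix $R\ge1$ and an integer $q\ge4$. We measure subsets of $Y$ and of $S^1\times Y$ by their fraction of the total volume. By Vitali's covering theorem there are finitely many open Darboux balls of capacity less than $1$, with disjoint closures, whose union $B$ misses a fraction at most $1/q$ of $Y$. On each ball let $z_1$ be the first complex coordinate and put $\varphi=\arg(z_1)/2\pi$. Let $J:Y\to[0,1]$ be a smooth function equal to $\pi|z_1|^2$ on each ball. The flow of $\partial_\theta+X_J/q$ on $S^1\times Y$ preserves the open set
$$O=\{(\theta,u):\ u\in B,\ z_1\ne0,\ q\varphi-\theta\notin\Z\}.$$
Along any loop in $O$ the circle valued function $q\varphi-\theta$ has degree zero. Hence
$$\text{the degree of $\theta$ along every loop in $O$ is divisible by $q$.}\leqno(6)$$

Choose a smooth $k:S^1\times Y\to[1/q,1]$ such that $1-k$ has compact support in $O$ and $k=1/q$ outside a set of fraction $2/q$. Put
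$$h_v=(2-J)/q+vk,\qquad0\le v\le R.$$
The mean value of $h_R$ is at most $(2+3R)/q$. We take $q$ so large that this is at most $a/2$. By Theorem 4 the set $\{I\le h_R\}$ embeds into $\Sigma_g(a)\times Y$ for all large $g$.

Regard $v$ as the smooth function on $\{h_0\le I\le h_R\}$ defined by $I=h_v(\theta,u)$. Its Hamiltonian flow satisfies
$$\dot\theta=\frac1k,\qquad \frac{du}{d\theta}=\frac1qX_J-vX_{k(\theta,\cdot)}.$$
So a closed orbit has $\theta$-degree $d\ge1$ and period $\int k\,d\theta$. Outside $O$ the second term of $du/d\theta$ vanishes. By uniqueness of solutions, the complement of $O$ is invariant under the projected flow, and therefore so is $O$. If the orbit projects to the complement of $O$, then $k=1$ along it and its period is $d\ge1$. If it projects to $O$, then $d\ge q$ by (6), and its period is at least $d/q\ge1$.

Let $\Phi:[0,R]\to\R$ be smooth and constant near both ends, with $0\le\Phi'<1$. The function $\Phi(v)$ extends by constants to a slow function on $\Sigma_g(a)\times Y$. Its oscillation can be taken arbitrarily close to $R$. Thus the capacity is at least $R$ for all large $g$, which proves the first claim.

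For $Y=\CP^m$ we make the choices explicit. With homogeneous coordinates $[x_0:\dots:x_m]$ put $J_i=|x_i|^2/|x|^2$, $J=J_1$ and $\varphi=\arg(x_1/x_0)/2\pi$. Take $B=\{x_0\ne0\}$ and
$$k=1-(1-1/q)\,\xi(qJ_0)\,\xi(qJ_1)\,\zeta(q\varphi-\theta).$$
Here $\xi:[0,\infty)\to[0,1]$ is a fixed smooth nondecreasing function, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The smooth function $\zeta:S^1\to[0,1]$ vanishes near $0$, equals $1$ outside an arc of length $1/q$, and has $|\zeta'|\le Cq$ and $|\zeta''|\le Cq^2$. The mean value of $h_R$ is at most $CR/q$, so we may take $q\le CR$, with constants now depending on $a$ and $m$. On the support of $1-k$ we have $J_0,J_1\ge1/(2q)$, whence $|\nabla\varphi|\le Cq^{1/2}$ and $|\nabla^2\varphi|\le Cq$. It follows that $\|h_R\|_{C^2}\le CRq^5\le CR^6$. By (5), the capacity is at least $R$ whenever $g\ge CR^{18}$. This gives the stated rate.

\medskip
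(ii) and (iii). We first construct the spheres. On $\C\times\C^m$, with coordinates $(w,z)$ and $\varphi=\arg(z_1)/2\pi$, put
$$H_0=I+\pi|z|^2-\frac{\pi|z_1|^2}{q},\qquad \psi=q\varphi-(q-1)\theta.$$
The flow of $H_0$ is linear, with frequencies $1$ and $1-1/q$. So its nonconstant closed orbits have period at least $1$. It preserves $\psi$, and hence the open set $O'=\{wz_1\ne0,\ \psi\notin\Z\}$. With $\xi$ and $\zeta$ as above, let
$$\beta(I)=\int_0^I\xi(qt)\,dt,\qquad H=H_0+(q-1)\,\beta(I)\,\xi(q\pi|z_1|^2)\,\zeta(\psi).$$
The function $H$ is smooth and proper, and $H-H_0$ has support in $O'$. As before, both $O'$ and its complement are invariant under the flow of $H$. On the complement this flow is that of $H_0$. In $O'$ we have
$$1\le\dot\theta=\partial H/\partial I\le q.$$
A closed orbit in $O'$ has $\psi$-degree zero. Since $q$ and $q-1$ are coprime, its $\theta$-degree is a positive multiple of $q$. Thus every nonconstant closed orbit of $H$ has period at least $1$.

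Let $E$ be the radial Liouville field and $\lambda_0$ the Liouville form. We have $dI(E)=I$ and $d\psi(E)=0$. Since $\xi$ is nondecreasing, we also have $I\beta'(I)\ge\beta(I)$. Hence
$$\lambda_0(X_H)=dH(E)\ge H.$$
So $W_q=\{H\le1\}$ is a smooth star-shaped domain, and every closed characteristic on its boundary has action at least $1$. It is radial because $\partial H/\partial I>0$, and it lies in $\{I\le1,\ \pi|z|^2\le q/(q-1)\}$. The part of $W_q$ where $\pi|z_1|^2<1/q$ or $\zeta(\psi)\ne1$ has volume $O(1/q)$. On the rest, $\beta(I)\ge I-1/q$ gives $1\ge H\ge qI-1$, that is, $I\le2/q$. Therefore
$$\vol(W_q)=O(1/q).\leqno(7)$$

For $R>0$ the dilated domain $\sqrt R\,W_q$ has least action at least $R$. By (7) its volume tends to zero as $q\to\infty$. Taking $m=n-1$ and applying Corollary 5 proves (iii).

If $R<1$ and $q$ is large, then $\sqrt R\,W_q$ lies in $\C\times\{\pi|z|^2<1\}\subset\C\times\CP^m$. By Theorem 4 it embeds into $V=\Sigma_g(a)\times\CP^m$ for large $g$. This is the lower bound in (ii).

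For the upper bound let $A$ be the class of a line. Then
$$\Psi_{A,0,3}([pt];[pt],[\Sigma_g\times pt],[\Sigma_g\times\CP^{m-1}])=1.$$
Let $W\subset V$ be an embedded star-shaped domain with least action $\ell$. As $W$ is a ball of dimension at least four, the class $[\Sigma_g\times pt]$ is represented in $V-W$. Let $\varrho$ be the function on $W$ which is homogeneous of degree two and equals $1$ on $\partial W$. Its nonconstant closed orbits have period at least $\ell$. Choose $\Phi:[0,1]\to\R$ to be zero on a short initial interval and constant on a short final interval, with $0<\Phi'<\ell$ in between. Then $\Phi(\varrho)$ extends to a slow function as in Theorem 1, and its maximum can be taken arbitrarily close to $\ell$. Hence $\ell\le\omega(A)=1$.\hfill$\Box$

\head{Remark 7}In Theorem 4 the number $g_0$ cannot be chosen in terms of $Y$, $a$ and $\vol(Z)$ alone. Otherwise the proof of (i), with a constant added to $h_R$ to fix the volume, would give infinite capacity to a single ruled surface. Since $S$ may have boundary, the lower bounds of Theorem 2 also hold in every symplectic manifold containing the corresponding product of bordered surfaces of large genus and fixed area.

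\head{Remark 8}The exponent $1/18$ comes from crude estimates, and we do not know the true order of growth, even for $\Sigma_g(1)\times\CP^1$. Our construction needs more handles as the capacity grows. It does not produce a single closed manifold with rational symplectic class and infinite capacity, and it does not decide the Weinstein conjecture itself.

\end{document}
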